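\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Stochastic Stefan problem on moving hypersurfaces:\\
a short proof by an isometric change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{\Gamma_t\}_{t\in[0,T]}$ be closed hypersurfaces in $\R^{n+1}$ moving with
velocity $v$. We study the stochastic Stefan type equation
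\[
\partial^\bullet X_t+X_t\nabla_{\Gamma_t}\cdot v
=\Delta_{\Gamma_t}\Psi(X_t)+\sum_k\sigma_k(t,X_t)\,\partial^\bullet\beta^k_t,
\qquad X_0=x_0,
\]
where $\Psi$ is nondecreasing and has growth of order $p-1$. Pan, Wang, Zhai and
Zhang proved its well-posedness by developing a theory of SPDEs that are monotone
for a time-dependent inner product. We show that the classical theory suffices. A
linear ordinary differential equation produces isometries from
$\dot H^{-1}(\Gamma_0)$ onto $\dot H^{-1}(\Gamma_t)$ that also preserve $L^p$,
and these turn the problem into a Lipschitz perturbation of an ordinary monotone
equation. This gives their theorem and their energy identity, without the
restriction $p\le 2n/(n-2)$. An independent appendix gives a short proof of their
abstract theorem.
\end{abstract}

\section{Introduction}

The two-phase Stefan problem describes melting and freezing. Suppose that the
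material occupies a hypersurface $\Gamma_t$ moving with velocity $v$ and is
heated at random. Its enthalpy $X$ then obeys
\begin{equation}\label{stefan}
\partial^\bullet X_t+X_t\nabla_{\Gamma_t}\cdot v
=\Delta_{\Gamma_t}\Psi(X_t)+\sum_{k\ge1}\sigma_k(t,X_t)\,\partial^\bullet\beta^k_t
\quad\text{on }Q_T=\bigcup_{t\in[0,T]}\{t\}\times\Gamma_t,
\end{equation}
with $X_0=x_0$. Here $\partial^\bullet$ is the material derivative, the $\beta^k$
are independent Brownian motions, and the temperature is $\Psi(X)$, where
$\Psi(r)=a\min(r,0)+b\max(r-\rho,0)$ with $a,b,\rho>0$. The choice
$\Psi(r)=|r|^{p-2}r$ gives the porous medium and fast diffusion equations.

For the stochastic problem on a fixed domain see \cite{BD}, and for the
deterministic problem on a moving surface see \cite{AE}. Deterministic monotone
equations in evolving spaces are treated in \cite{ACDE}. The well-posedness of
\eqref{stefan} is the main theorem of Pan, Wang, Zhai and Zhang
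\cite[Theorem 3.7]{PWZZ}. Their framework has since been applied to heat
equations on moving domains \cite{RZ}; see \cite{CPZ,CZ} for other SPDEs in
moving geometries.

The difficulty is that the drift of \eqref{stefan} is monotone for the inner
product of $\dot H^{-1}(\Gamma_t)$, which still depends on $t$ after the equation
is pulled back to $\Gamma_0$. In \cite{PWZZ} this is called nonhomogeneous
monotonicity, and the variational theory is rebuilt to accommodate it. That
requires an It\^o formula for time-dependent norms, Galerkin approximations with
time-dependent projections, moment estimates, weak limits and a monotonicity
argument.

We replace these steps by a change of variables. Let $R_t$ be the operator on
$\Gamma_0$ that represents the Dirichlet form of $\Gamma_t$, and solve
\begin{equation}\label{idea}
\dot S_t=\tfrac12\dot R_tR_t^{-1}S_t,\qquad S_0=I .
\end{equation}
One differentiation shows that $S_t$ carries the $\dot H^{-1}$ inner product at
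time $0$ to the one at time $t$. Moreover $\dot R_tR_t^{-1}$ has order zero, so
it is bounded on $\dot L^p$ as well, and hence so are $S_t$ and $S_t^{-1}$.
Conjugation by $S_t$ therefore preserves monotonicity, coercivity and growth, at
the cost of a bounded linear term in the drift. The result is an equation in one
fixed Gelfand triple. Apart from basic stochastic calculus and Sobolev theory, we
use three standard facts, stated below as (F1)--(F3): the usual It\^o formula,
the usual existence theorem for monotone equations with additive noise, and
interior $W^{2,p}$ regularity. No result of \cite{PWZZ} is used.

The pull-back, the Gelfand triple and the operators $R_t$ are those of
\cite{PWZZ}. Making a varying inner product constant by means of a linear ODE is
also an old device. It is Uhlenbeck's trick in the Ricci flow \cite{H}, it is
close to Kato's adiabatic transport \cite{K}, and it appears in quantum mechanics
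with time-dependent Hilbert spaces \cite{M}. The observation added here is that
\eqref{idea} can be solved in $\dot H^{-1}$ and in $\dot L^p$ at once, and that
this reduces \eqref{stefan} to the theory of Pardoux \cite{P} and Krylov and
Rozovskii \cite{KR}.

Section 2 carries out the change of variables in an abstract setting, and
Section 3 applies it to \eqref{stefan}. These two sections contain the whole
proof. The abstract result \cite[Theorem 2.8]{PWZZ} is not needed for it, but is
of separate interest. Its hypotheses do not ensure that our isometries preserve
the smaller space of the triple, so Appendix A proves it, in full generality, by
a shortened form of the usual Galerkin argument.

\medskip
We use the following conventions.

(i) $C$ and $c$ are positive constants that may change at each occurrence, and
$p'=p/(p-1)$.

(ii) $\cL$ denotes bounded operators and $L_2$ Hilbert--Schmidt operators.

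(iii) A dot over a function space indicates zero mean. Any other dot is a time
derivative. Repeated coordinate indices are summed.

\section{SPDEs with time-dependent inner products}

\subsection{A motivating example}

Pulling back the $L^2$ inner product of a smoothly moving domain gives
$(x,y)_t=\int xyJ_t$, where $J_t$ is the Jacobian. Multiplication by
$S_t=J_t^{-1/2}$ satisfies $(S_tx,S_ty)_t=(x,y)_0$ and preserves $H^1_0$. For the
nonlocal inner product of $\dot H^{-1}$ we cannot expect a multiplier to do this.
However, $S_t$ can also be described by $\dot S_t=K_tS_t$, where
$K_t=-\dot J_t/(2J_t)$ is determined by $\frac{d}{dt}(x,y)_t=-2(x,K_ty)_t$. This
description makes sense in general.

\subsection{Assumption on the inner products}

Let $H$ be a real separable Hilbert space with inner product $(\cdot,\cdot)$ and
norm $|\cdot|$. Let $V\subset H\subset V^*$ be a Gelfand triple with $V$
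reflexive, hence separable, and with pairing $\la\cdot,\cdot\ra$. Let
$(\cdot,\cdot)_t$, $t\in[0,T]$, be inner products on $H$ with norms $|\cdot|_t$
and with $(\cdot,\cdot)_0=(\cdot,\cdot)$.

Denote by $\mathfrak A$ the Banach algebra of bounded operators on $H$ that
restrict to bounded operators on $V$, normed by the larger of the two operator
norms. We assume:
\begin{itemize}
\item[\bf(K)] The map $t\mapsto(\cdot,\cdot)_t$ is $C^1$ with values in the
bounded bilinear forms on $H$, and there is $K\in C([0,T];\mathfrak A)$ such that
\[
\frac{d}{dt}(x,y)_t=-2(x,K_ty)_t,\qquad x,y\in H .
\]
\end{itemize}
The left side is symmetric in $x$ and $y$, so $(K_tx,y)_t=(x,K_ty)_t$.

\begin{lemma}\label{frame}
Let $\dot S_t=K_tS_t$, $S_0=I$. Then $S$ and $S^{-1}$ belong to
$C^1([0,T];\mathfrak A)$, and
\begin{equation}\label{iso}
(S_tx,S_ty)_t=(x,y),\qquad x,y\in H,\quad t\in[0,T].
\end{equation}
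\end{lemma}

\begin{proof}
This is a linear ODE in the Banach algebra $\mathfrak A$, so it has a unique
$C^1$ solution. Its inverse is the solution of $\dot L_t=-L_tK_t$, $L_0=I$.
Finally,
\[
\frac{d}{dt}(S_tx,S_ty)_t
=-2(S_tx,K_tS_ty)_t+(K_tS_tx,S_ty)_t+(S_tx,K_tS_ty)_t=0. \qedhere
\]
\end{proof}

\subsection{Well-posedness}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, over a
filtered probability space satisfying the usual conditions. We write $\|\cdot\|$
and $\|\cdot\|_t$ for the norms of $L_2(U,H)$ induced by $|\cdot|$ and
$|\cdot|_t$, and we give $\Omega_T=[0,T]\times\Omega$ the progressive
$\sigma$-field. Fix $p\in(1,\infty)$. Let $\cX$ be the space of continuous
adapted $H$-valued processes $Y$ with
\[
\E\Big[\sup_{t\le T}|Y_t|^2+\int_0^T\|Y_t\|_V^p\,dt\Big]<\infty .
\]
Let $\cA:[0,T]\times V\to V^*$ and $B:[0,T]\times H\to L_2(U,H)$ be measurable,
and let $0\le f\in L^1(0,T)$. Assume that for $u,w,z\in V$ and $x,y\in H$:
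\begin{itemize}
\item[\bf(A1)] $\lambda\mapsto\la\cA(t,u+\lambda w),z\ra$ is continuous on $\R$;
\item[\bf(A2)] $\la\cA(t,u)-\cA(t,w),u-w\ra\le0$;
\item[\bf(A3)] $\la\cA(t,u),u\ra\le C-c\|u\|_V^p$;
\item[\bf(A4)] $\|\cA(t,u)\|_{V^*}\le C(1+\|u\|_V^{p-1})$;
\item[\bf(A5)] $\|B(t,x)-B(t,y)\|^2\le f(t)|x-y|^2$ and $\|B(t,0)\|^2\le f(t)$,
for $t$ outside a null set.
\end{itemize}

\begin{theorem}\label{abstract}
Assume {\rm(K)} and {\rm(A1)--(A5)}, and let $\xi\in H$. There is a unique
$Y\in\cX$ such that for all $\varphi\in C^1([0,T];V)$ and $t\in[0,T]$, almost
surely,
\begin{equation}\label{weak}
\begin{split}
(Y_t,\varphi_t)_t=(\xi,\varphi_0)
&+\int_0^t\big[\la\cA(s,Y_s),\varphi_s\ra+(Y_s,\dot\varphi_s-2K_s\varphi_s)_s\big]ds\\
&+\int_0^t(B(s,Y_s)\,dW_s,\varphi_s)_s .
\end{split}
\end{equation}
It satisfies
\begin{equation}\label{energy}
\begin{split}
|Y_t|_t^2=|\xi|^2
&+\int_0^t\big[2\la\cA(s,Y_s),Y_s\ra-2(K_sY_s,Y_s)_s+\|B(s,Y_s)\|_s^2\big]ds\\
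&+2\int_0^t(Y_s,B(s,Y_s)\,dW_s)_s .
\end{split}
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{abstract}}

We use two classical facts about a fixed Gelfand triple.

\medskip\noindent
{\bf(F1)} (\cite{KR}; see also \cite[Theorem 2.1]{GS}.) {\it Let $Z,F,\Sigma$ be
progressively measurable, with paths almost surely in $L^p(0,T;V)$,
$L^{p'}(0,T;V^*)$ and $L^2(0,T;L_2(U,H))$ respectively. Suppose that
$Z_t=\xi+\int_0^tF_s\,ds+\int_0^t\Sigma_s\,dW_s$ in $V^*$ for almost all
$(t,\omega)$. Then the right side, again denoted by $Z$, is almost surely
continuous in $H$, and}
\[
|Z_t|^2=|\xi|^2+\int_0^t\big[2\la F_s,Z_s\ra+\|\Sigma_s\|^2\big]ds
+2\int_0^t(Z_s,\Sigma_s\,dW_s).
\]

\noindent
{\bf(F2)} (A special case of \cite[Theorem 4.2.4]{LR}.) {\it If $\cA$ satisfies
{\rm(A1)--(A4)}, $F\in L^{p'}(\Omega_T;V^*)$ and
$\Sigma\in L^2(\Omega_T;L_2(U,H))$, then the equation
$dZ_t=[\cA(t,Z_t)+F_t]\,dt+\Sigma_t\,dW_t$, $Z_0=\xi$, has a unique solution in
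$\cX$.}

\medskip\noindent
{\bf Step 1: the change of variables.} Put $Y=SZ$ and $\varphi=S\psi$. By Lemma
\ref{frame}, these substitutions are bijections of $\cX$ and of $C^1([0,T];V)$.
Define
\[
\la\widehat\cA(t,z),u\ra=\la\cA(t,S_tz),S_tu\ra,\qquad
\widehat B(t,z)=S_t^{-1}B(t,S_tz),\qquad \widehat K_t=S_t^{-1}K_tS_t .
\]
Since $S_t$ and $S_t^{-1}$ are uniformly bounded on $V$ and on $H$, the pair
$(\widehat\cA,\widehat B)$ again satisfies (A1)--(A5), with new constants and a
multiple of $f$.

We have $\dot\varphi-2K\varphi=S\dot\psi-KS\psi$. By \eqref{iso} and the symmetry
of $K_s$, equation \eqref{weak} becomes
\[
(Z_t,\psi_t)=(\xi,\psi_0)
+\int_0^t\big[\la\widehat\cA(s,Z_s)-\widehat K_sZ_s,\psi_s\ra+(Z_s,\dot\psi_s)\big]ds
+\int_0^t(\widehat B(s,Z_s)\,dW_s,\psi_s).
\]
If this holds for constant $\psi$, then it holds for $\psi_t=t^ju$, $u\in V$, by
the scalar product rule. It then holds for all $\psi$, because polynomials are
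dense in $C^1([0,T];V)$. So \eqref{weak} is equivalent to the equation in $V^*$
\begin{equation}\label{classical}
dZ_t=\big[\widehat\cA(t,Z_t)-\widehat K_tZ_t\big]dt+\widehat B(t,Z_t)\,dW_t,
\qquad Z_0=\xi .
\end{equation}
For a solution $Z\in\cX$, (F1) and \eqref{iso} give \eqref{energy}.

\medskip\noindent
{\bf Step 2: solving \eqref{classical}.} If $p\ge2$ and $f$ is bounded, then
\cite[Theorem 4.2.4]{LR} applies to \eqref{classical} as it stands. The following
Picard iteration covers all cases.

Let $Z,Z'\in\cX$ solve the equation in (F2), with $\widehat\cA$ in place of
$\cA$, for data $(F,\Sigma)$ and $(F',\Sigma')$, where $F,F'$ have bounded paths
in $H$. Fix $t$ and put
\[
\delta=\sup_{s\le t}|Z_s-Z'_s|,\qquad
D^2=\int_0^t\big(|F_s-F'_s|^2+\|\Sigma_s-\Sigma'_s\|^2\big)ds .
\]
By (F1) and (A2), $\delta^2\le C\delta D+D^2+2\sup_{s\le t}|\mathcal M_s|$, where
$\mathcal M$ is a local martingale with $[\mathcal M]_t\le\delta^2D^2$. For
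$q\ge2$, the Burkholder--Davis--Gundy (BDG) and Young inequalities give
\begin{equation}\label{stab}
\E\,\delta^q\le C\,\E D^q .
\end{equation}
(To absorb $\E\,\delta^q$, stop when $|Z-Z'|$ reaches $r$ and let $r\to\infty$.)

Take $q=\max(2,p')$, and let $\mathcal C$ be the Banach space of adapted
processes in $L^q(\Omega;C([0,T];H))$. For $\zeta\in\mathcal C$, (F2) provides
the solution $\cT\zeta$ with data $F=-\widehat K\zeta$,
$\Sigma=\widehat B(\cdot,\zeta)$. The solution with data $(0,0)$ is bounded in
$H$ by (F1) and (A3), so $\cT\zeta\in\mathcal C$ by \eqref{stab}. By
\eqref{stab}, (A5) and H\"older's inequality for the finite measure $(1+f)\,ds$,
\begin{equation}\label{picard}
\E\sup_{s\le t}|(\cT\zeta)_s-(\cT\zeta')_s|^q
\le C\int_0^t(1+f(s))\,\E|\zeta_s-\zeta'_s|^q\,ds .
\end{equation}
Hence a power of $\cT$ is a contraction. The fixed point of $\cT$ lies in $\cX$
and solves \eqref{classical}. Any two solutions in $\cX$ satisfy \eqref{stab}
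with $q=2$, and so they coincide by (A5) and Gronwall's lemma. \qed

\section{The Stefan type problem on a moving hypersurface}

\subsection{Preliminaries on moving hypersurfaces}\label{prelim}

The setting is that of \cite{PWZZ}. Each $\Gamma_t\subset\R^{n+1}$ is a compact
connected $C^3$ hypersurface without boundary. There is
$G\in C^1([0,T];C^2(\Gamma_0;\R^{n+1}))$ such that $G_0$ is the identity and each
$G_t$ is a $C^2$ diffeomorphism from $\Gamma_0$ onto $\Gamma_t$. The velocity is
given by $v(t,G_t(y))=\dot G_t(y)$. The surface $Q_T$ is parametrized by $G$.
Thus $\phi\in C^2(Q_T)$ means that $\eta_t=\phi_t\circ G_t$ defines an element of
$C^2([0,T]\times\Gamma_0)$, and then
$(\partial^\bullet\phi_t)\circ G_t=\dot\eta_t$.

Write $\la\cdot,\cdot\ra_{\Gamma_t}$ for the pairing between $H^1(\Gamma_t)^*$
and $H^1(\Gamma_t)$. The Hilbert space $\dot H^{-1}(\Gamma_t)$ consists of the
functionals that vanish on constants, with norm
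\[
\|u\|_{\dot H^{-1}(\Gamma_t)}
=\sup\big\{\la u,w\ra_{\Gamma_t}:\ \|\nabla_{\Gamma_t}w\|_{L^2(\Gamma_t)}\le1\big\}.
\]
Connectedness is tacit in \cite{PWZZ}; without it this norm is not finite and the
Poincar\'e inequality fails. We assume
\begin{equation}\label{range}
1<p<\infty,\qquad p\ge\frac{2n}{n+2}.
\end{equation}
By Sobolev embedding, $W^{2,p}(\Gamma_0)\subset H^1(\Gamma_0)\subset
L^{p'}(\Gamma_0)$. So $V=\dot L^p(\Gamma_0)$ is continuously and densely embedded
in $H=\dot H^{-1}(\Gamma_0)$, and these spaces define our Gelfand triple.

Let $\mu$ be the surface measure of $\Gamma_0$. In a chart of $\Gamma_0$, the
metric induced by $G_t$ is $g_{ij}(t)=\partial_iG_t\cdot\partial_jG_t$, with
inverse $g^{ij}(t)$ and determinant $g(t)$. The Jacobian $J_t=\sqrt{g(t)/g(0)}$
is continuous and positive on $[0,T]\times\Gamma_0$. Define the pull-back
$\Pi_t:\dot H^{-1}(\Gamma_t)\to H$ by
\[
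\la\Pi_tu,w\ra_{\Gamma_0}=\la u,w\circ G_t^{-1}\ra_{\Gamma_t}.
\]
For a function $u$ we have $\Pi_tu=J_t\,(u\circ G_t)$. The map $\Pi_t$ is an
isomorphism from $\dot H^{-1}(\Gamma_t)$ onto $H$ and from $\dot L^p(\Gamma_t)$
onto $V$, with bounds uniform in $t$.

\subsection{Main results}

Let $\Psi:\R\to\R$ be continuous and nondecreasing, with
\begin{equation}\label{Psi}
r\Psi(r)\ge c|r|^p-C,\qquad |\Psi(r)|\le C(1+|r|^{p-1}).
\end{equation}
The Stefan nonlinearity satisfies this with $p=2$. Let $\sigma_k(t,\cdot)$ map
$\dot H^{-1}(\Gamma_t)$ into itself, and let
$(t,x)\mapsto\Pi_t\sigma_k(t,\Pi_t^{-1}x)$ be measurable on $[0,T]\times H$.
Assume that for some $f\in L^1(0,T)$, almost all $t$, and all $u,w$,
\begin{equation}\label{sigma}
\begin{split}
\sum_k\|\sigma_k(t,u)-\sigma_k(t,w)\|^2_{\dot H^{-1}(\Gamma_t)}
&\le f(t)\|u-w\|^2_{\dot H^{-1}(\Gamma_t)},\\
\sum_k\|\sigma_k(t,u)\|^2_{\dot H^{-1}(\Gamma_t)}
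&\le f(t)\big(1+\|u\|^2_{\dot H^{-1}(\Gamma_t)}\big).
\end{split}
\end{equation}
The notion of solution is that of \cite[Definition 3.5]{PWZZ}.

\begin{definition}\label{def}
A family of random variables $X_t\in\dot H^{-1}(\Gamma_t)$ is a solution of
\eqref{stefan} if:

(i) the process $Y_t=\Pi_tX_t$ is predictable, its paths lie almost surely in
$C([0,T];H)\cap L^p(0,T;V)$, and
\[
\E\Big[\sup_{t\le T}\|X_t\|^2_{\dot H^{-1}(\Gamma_t)}
+\int_0^T\|X_t\|^p_{L^p(\Gamma_t)}\,dt\Big]<\infty;
\]

(ii) for all $\phi\in C^2(Q_T)$ and $t\in[0,T]$, almost surely,
\begin{align*}
\la X_t,\phi_t\ra_{\Gamma_t}=\la x_0,\phi_0\ra_{\Gamma_0}
&+\int_0^t\Big[\int_{\Gamma_s}\Psi(X_s)\Delta_{\Gamma_s}\phi_s
+\la X_s,\partial^\bullet\phi_s\ra_{\Gamma_s}\Big]ds\\
&+\sum_k\int_0^t\la\sigma_k(s,X_s),\phi_s\ra_{\Gamma_s}\,d\beta^k_s .
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Under the assumptions above, \eqref{stefan} has a unique solution for every
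$x_0\in\dot H^{-1}(\Gamma_0)$.
\end{theorem}

\begin{theorem}\label{transport}
Let $X$ be this solution and $w_s=(-\Delta_{\Gamma_s})^{-1}X_s$. Put
$\mathcal B=(\nabla_{\Gamma_s}\cdot v)I-2D(v)$, where $D(v)$ is the symmetric
part of $\nabla_{\Gamma_s}v$. Almost surely, for all $t$,
\begin{align*}
\|X_t\|^2_{\dot H^{-1}(\Gamma_t)}
&=\|x_0\|^2_{\dot H^{-1}(\Gamma_0)}
-\int_0^t\!\!\int_{\Gamma_s}\big[2\Psi(X_s)X_s
+\mathcal B\,\nabla_{\Gamma_s}w_s\cdot\nabla_{\Gamma_s}w_s\big]\,ds\\
&\quad+\sum_k\int_0^t\|\sigma_k(s,X_s)\|^2_{\dot H^{-1}(\Gamma_s)}ds
+2\sum_k\int_0^t\big(\sigma_k(s,X_s),X_s\big)_{\dot H^{-1}(\Gamma_s)}d\beta^k_s .
\end{align*}
\end{theorem}

These are Theorems 3.7 and 3.8 of \cite{PWZZ}, where it is also assumed that
$p\le2n/(n-2)$ when $n\ge3$. We deduce them from Theorem \ref{abstract} with
$\xi=x_0$, $U=\ell^2$ with its standard basis $(e_k)$, $W=(\beta^k)_{k\ge1}$, and
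\begin{equation}\label{coeff}
\la\cA(t,u),w\ra=-\int_{\Gamma_0}\Psi(u/J_t)\,w\,d\mu,\qquad
B(t,x)e_k=\Pi_t\sigma_k(t,\Pi_t^{-1}x).
\end{equation}

\subsection{Verification of (K)}

Define $R_t:H^1(\Gamma_0)\to H$ by
\begin{equation}\label{R}
\la R_tu,w\ra_{\Gamma_0}
=\int_{\Gamma_t}\nabla_{\Gamma_t}(u\circ G_t^{-1})\cdot\nabla_{\Gamma_t}(w\circ G_t^{-1}).
\end{equation}
In a chart,
\[
R_tu=-g(0)^{-1/2}\,\partial_i(a^{ij}_t\partial_ju),\qquad
a^{ij}_t=\sqrt{g(t)}\,g^{ij}(t).
\]
By the assumption on $G$, the map $t\mapsto a^{ij}_t$ is continuously
differentiable with values in $C^1$, on compact parts of the chart. Hence
\begin{equation}\label{RC1}
R\in C^1\big([0,T];\cL(\dot H^1,H)\big)\quad\text{and}\quad
R\in C^1\big([0,T];\cL(\dot W^{2,p},V)\big),
\end{equation}
where Sobolev spaces are over $\Gamma_0$. We need interior elliptic regularity,
as does \cite{PWZZ}.

\medskip\noindent
{\bf(F3)} {\it Let $(a^{ij})$ be a $C^1$ field of symmetric positive definite
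matrices on an open subset of $\R^n$, and let $p$ satisfy \eqref{range}. If
$u\in H^1_{\rm loc}$ and $\partial_i(a^{ij}\partial_ju)\in L^p_{\rm loc}$, then
$u\in W^{2,p}_{\rm loc}$.}

\medskip\noindent
This is the usual consequence of the $W^{2,r}$ solvability of the Dirichlet
problem in a ball \cite[Theorem 9.15]{GT}: apply that theorem to cut-offs of $u$,
starting with $r=\min(p,2)$ and raising $r$ by Sobolev embedding. For $n=1$ it
follows by integration.

By the Poincar\'e inequality and the Riesz theorem, $R_t:\dot H^1\to H$ is
bijective. By (F3), so is its restriction $\dot W^{2,p}\to V$. Both are therefore
isomorphisms. Since inversion of isomorphisms is smooth, \eqref{RC1} shows that
$R^{-1}$ is $C^1$ with values in $\cL(H,\dot H^1)$ and in $\cL(V,\dot W^{2,p})$.
Set
\[
(x,y)_t=\la x,R_t^{-1}y\ra_{\Gamma_0},\qquad K_t=\tfrac12\dot R_tR_t^{-1}.
\]
Then $K\in C([0,T];\mathfrak A)$, and
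\[
\frac{d}{dt}(x,y)_t=-\la x,R_t^{-1}\dot R_tR_t^{-1}y\ra_{\Gamma_0}=-2(x,K_ty)_t .
\]
The norm $|\cdot|_t$ is dual to $\la R_tw,w\ra_{\Gamma_0}^{1/2}$, so \eqref{R}
gives
\begin{equation}\label{Piiso}
|\Pi_tu|_t=\|u\|_{\dot H^{-1}(\Gamma_t)} .
\end{equation}
In particular $(\cdot,\cdot)_0$ is the inner product of $H$, and (K) holds.

\subsection{Equivalence of solutions}\label{equiv}

Condition (i) of Definition \ref{def} says that $Y\in\cX$. With
$\eta_t=\phi_t\circ G_t$, a change of variables turns (ii) into
\begin{equation}\label{pulled}
\begin{split}
\la Y_t,\eta_t\ra_{\Gamma_0}=\la x_0,\eta_0\ra_{\Gamma_0}
&+\int_0^t\big[\la\cA(s,Y_s),R_s\eta_s\ra+\la Y_s,\dot\eta_s\ra_{\Gamma_0}\big]ds\\
&+\int_0^t\la B(s,Y_s)\,dW_s,\eta_s\ra_{\Gamma_0}
\end{split}
\end{equation}
for all $\eta\in C^2([0,T]\times\Gamma_0)$.

For $Y\in\cX$, the bounds \eqref{Psi} and \eqref{sigma} show that each term of
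\eqref{pulled} is a bounded linear map from
\[
\mathcal E=C^1([0,T];H^1)\cap C([0,T];W^{2,p})
\]
to $L^1(\Omega)$. Polynomials in $t$ with coefficients in $C^2(\Gamma_0)$ are
dense in $\mathcal E$: take Bernstein polynomials, and approximate their
coefficients in $W^{2,p}$. Both $C^2([0,T]\times\Gamma_0)$ and
$C^1([0,T];W^{2,p})$ contain these polynomials and are contained in $\mathcal E$.
Also, every term of \eqref{pulled} vanishes when $\eta$ depends on $t$ alone.
Thus (ii) is equivalent to \eqref{pulled} for all
$\eta\in C^1([0,T];\dot W^{2,p})$.

The map $\eta\mapsto\varphi=R\eta$ is a bijection from this space onto
$C^1([0,T];V)$. For $x\in H$,
\[
\la x,\eta_s\ra_{\Gamma_0}=(x,\varphi_s)_s,\qquad
\la x,\dot\eta_s\ra_{\Gamma_0}=(x,\dot\varphi_s-\dot R_s\eta_s)_s
=(x,\dot\varphi_s-2K_s\varphi_s)_s .
\]
So \eqref{pulled} is exactly \eqref{weak}. Hence $X$ solves \eqref{stefan} if and
only if $Y=\Pi X$ belongs to $\cX$ and satisfies \eqref{weak}.

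\subsection{Verification of (A1)--(A5)}

By \eqref{Psi}, the map $u\mapsto\Psi(u)$ is continuous from $L^p$ to $L^{p'}$,
with $\|\Psi(u)\|_{L^{p'}}\le C(1+\|u\|_{L^p}^{p-1})$. So $\cA$ is continuous on
$[0,T]\times V$ and satisfies (A1) and (A4). Since $J_t>0$, the function
$r\mapsto\Psi(r/J_t)$ is nondecreasing, which gives (A2). Next,
\[
\la\cA(t,u),u\ra\le\int_{\Gamma_0}\big(C-c|u/J_t|^p\big)J_t\,d\mu ,
\]
which gives (A3). Finally, (A5) follows from \eqref{sigma} and the uniform bounds
on $\Pi_t$ and $\Pi_t^{-1}$, with a multiple of $f$.

Theorem \ref{abstract} and Subsection \ref{equiv} now prove Theorem
\ref{main}. \qed

\subsection{The stochastic transport formula}

By \eqref{coeff} and \eqref{Piiso}, the terms of \eqref{energy} not involving $K$
are the corresponding terms of Theorem \ref{transport}. For the remaining one,
fix $s$ and put $u=R_s^{-1}Y_s$. Then
$2(K_sY_s,Y_s)_s=\la\dot R_su,u\ra_{\Gamma_0}$, and $u\circ G_s^{-1}-w_s$ is
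constant by \eqref{R}. Differentiating $g_{ij}=\partial_iG\cdot\partial_jG$ gives
$\dot g_{ij}=2D(v)\partial_iG\cdot\partial_jG$, and hence
\[
\dot a^{ij}=\sqrt g\,\big[(\nabla_{\Gamma_s}\cdot v)\,g^{ij}-g^{ik}\dot g_{kl}g^{lj}\big].
\]
Since $(\nabla_{\Gamma_s}w_s)\circ G_s=g^{ij}\,\partial_ju\,\partial_iG_s$, we
obtain, as in \cite[Section 5]{DE},
\[
\la\dot R_su,u\ra_{\Gamma_0}
=\int_{\Gamma_s}\mathcal B\,\nabla_{\Gamma_s}w_s\cdot\nabla_{\Gamma_s}w_s .
\]
This proves Theorem \ref{transport}. \qed

\appendix
\section{Nonhomogeneous monotonicity without condition (K)}

This appendix is not used above. It proves \cite[Theorem 2.8]{PWZZ} under the
original hypotheses. The method is that of Galerkin and Minty, as in
\cite{LR,PWZZ}, with three shortcuts. The It\^o formula is obtained by freezing
the inner product. The trial spaces are chosen so that the limit equation appears
directly. The identification of the limit is phrased through one quadratic form.

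We keep the notation of Section 2, but drop (K) and (A1)--(A5). Instead we assume
the following, which are conditions (C1)--(C4) of \cite{PWZZ}.
\begin{itemize}
\item $c_1^{-1}|x|\le|x|_t\le c_1|x|$, and
$|x|_t^2=|x|^2+\int_0^t(\Phi_sx,x)\,ds$ with $\Phi_s$ self-adjoint and
$\int_0^T\|\Phi_s\|_{\cL(H)}ds<\infty$.
\item The operators $M_t$ defined by $(M_tx,y)=(x,y)_t$, and their inverses, map
$V$ into $V$ with uniformly bounded norms.
\end{itemize}
In \cite{PWZZ}, $M_t$ and $p$ are written $\iota_t^*$ and $\alpha$. Extend $M_t$
to $V^*$ by $\la M_ty,u\ra=\la y,M_tu\ra$; there too, it and its inverse are
uniformly bounded. Let $A:[0,T]\times V\to V^*$ and
$B:[0,T]\times V\to L_2(U,H)$ be measurable, let $0\le f\in L^1(0,T)$, and let
$\beta,\gamma\ge0$. Assume that for almost all $t$ and all $u,w,z\in V$:
\begin{itemize}
\item[\bf(H1)] $\lambda\mapsto\la M_tA(t,u+\lambda w),z\ra$ is continuous;
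\item[\bf(H2)] $2\la M_tA(t,u)-M_tA(t,w),u-w\ra+\|B(t,u)-B(t,w)\|_t^2
\le(f(t)+\rho(w))|u-w|_t^2$, where $\rho$ is measurable and
$|\rho(w)|\le C(1+\|w\|_V^p)(1+|w|^\gamma)$;
\item[\bf(H3)] $2\la M_tA(t,u),u\ra+\|B(t,u)\|_t^2\le f(t)(1+|u|_t^2)-c\|u\|_V^p$;
\item[\bf(H4)] $\|M_tA(t,u)\|_{V^*}^{p'}\le(f(t)+C\|u\|_V^p)(1+|u|^\beta)$;
\item[\bf(H5)] $\|B(t,u)\|_t^2\le f(t)(1+|u|_t^2)$.
\end{itemize}

\begin{theorem}
For every $\xi\in H$, the equation $dX_t=A(t,X_t)\,dt+B(t,X_t)\,dW_t$, $X_0=\xi$,
has a unique solution in $\cX$.
\end{theorem}

\begin{proof}
Put $h=1+f+c_1^2\|\Phi\|_{\cL(H)}$. By polarization,
$((M_t-M_s)x,y)=\int_s^t(\Phi_rx,y)\,dr$. So $M$ and $M^{-1}$ are norm continuous
on $H$. Being bounded on the reflexive space $V$, they are weakly continuous
there.

\medskip\noindent
{\bf Step 1: It\^o formula and uniqueness.} Let $Z,F,\Sigma$ be as in (F1). For
fixed $r$, (F1) applies in the triple with pivot $(H,(\cdot,\cdot)_r)$, where the
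drift is $M_rF$. Take a partition of $[0,t]$, and let
$(\underline s,\overline s]$ be its interval containing $s$. Use the inner
product at time $\underline s$ on that interval, and add up:
\[
|Z_t|_t^2=|\xi|^2+\int_0^t\big[2\la F_s,M_{\underline s}Z_s\ra
+\|\Sigma_s\|_{\underline s}^2+(\Phi_sZ_{\overline s},Z_{\overline s})\big]ds
+2\int_0^t(Z_s,\Sigma_s\,dW_s)_{\underline s}.
\]
As the mesh tends to zero, dominated convergence gives
\begin{equation}\label{ito}
|Z_t|_t^2=|\xi|^2+\int_0^t\big[2\la F_s,M_sZ_s\ra+\|\Sigma_s\|_s^2
+(\Phi_sZ_s,Z_s)\big]ds+2\int_0^t(Z_s,\Sigma_s\,dW_s)_s .
\end{equation}
If $X,X'$ are solutions, then \eqref{ito} and (H2) show that
$\exp\big(-\int_0^t(h+|\rho(X')|)\,ds\big)|X_t-X'_t|_t^2$ is a nonnegative local
supermartingale starting at zero. Hence $X=X'$.

\medskip\noindent
{\bf Step 2: approximation.} Let $H_m$ be increasing finite-dimensional subspaces
of $V$ with dense union. Define $P_m:V^*\to H_m$ by $(P_my,e)=\la y,e\ra$ for
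$e\in H_m$. Let $\pi_m$ be finite-rank orthogonal projections in $U$ increasing
to the identity. For fixed $m$, put
\[
N_t=\big(P_mM_t^{-1}|_{H_m}\big)^{-1},\qquad E_t=M_t^{-1}N_t:H_m\to V .
\]
Then $N_t$ is symmetric and positive definite, $P_mE_t=I$, and $E_tP_m$ is the
$(\cdot,\cdot)_t$-orthogonal projection of $H$ onto $M_t^{-1}H_m$. Sum the
identity
\[
\big((M_t^{-1}-M_s^{-1})e,e'\big)=-\int_s^t(\Phi_rM_t^{-1}e,M_s^{-1}e')\,dr
\]
over finer and finer partitions. This shows that $(M_t^{-1}e,e')$ is absolutely
continuous, with derivative $-(\Phi_tM_t^{-1}e,M_t^{-1}e')$. So $N$ is absolutely
continuous, and for $x\in H_m$,
\begin{equation}\label{N}
M_tE_tx=N_tx,\qquad (N_tx,x)=|E_tx|_t^2,\qquad
(\dot N_tx,x)=(\Phi_tE_tx,E_tx).
\end{equation}
Our approximation is $X^m_t=E_tx_t$, where $x$ solves the equation in $H_m$
\begin{equation}\label{galerkin}
dx_t=P_mA(t,E_tx_t)\,dt+P_mB(t,E_tx_t)\pi_m\,dW_t,\qquad x_0=P_m\xi .
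\end{equation}

The coefficients are continuous in $x$ for almost all $t$. Indeed, let $u_j\to u$
in $V$. Then $A(t,u_j)$ is bounded by (H4), and by (H2) each weak cluster point
$y$ satisfies
\[
2\la y-A(t,w),M_t(u-w)\ra\le(f(t)+\rho(w))|u-w|_t^2,\qquad w\in V.
\]
Taking $w=u-\varepsilon z$ and using (H1) gives $y=A(t,u)$. Then
$B(t,u_j)\to B(t,u)$ by (H2).

By \cite[Theorem 3.1.1]{LR}, a finite-dimensional SDE with coefficients
$b,\sigma$ continuous in $z$ has a global solution if there are
$k_R\in L^1(0,T)$ such that $2(z,b(z))+\|\sigma(z)\|^2\le k_1(1+|z|^2)$ for all
$z$ and, for $|z|,|z'|\le R$,
\[
|b(z)|+\|\sigma(z)\|^2\le k_R,\qquad
2(z-z',b(z)-b(z'))+\|\sigma(z)-\sigma(z')\|^2\le k_R|z-z'|^2 .
\]
Apply this to $z=N_t^{1/2}x$. The substitution adds a linear drift with
integrable coefficient. By \eqref{N} we have $|z|=|E_tx|_t$ and
$(N_t^{1/2}P_my,z)=\la y,M_tE_tx\ra$ for $y\in V^*$, and also
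$|N_t^{1/2}P_my|\le|y|_t$ for $y\in H$. So the three conditions follow from
(H2)--(H5), and \eqref{galerkin} has a solution.

\medskip\noindent
{\bf Step 3: weak limits.} By \eqref{N}, the It\^o formula for $(N_tx_t,x_t)$
reads
\begin{equation}\label{itom}
\begin{split}
d|X^m_t|_t^2={}&\big[2\la A(t,X^m_t),M_tX^m_t\ra+\|E_tP_mB(t,X^m_t)\pi_m\|_t^2
+(\Phi_tX^m_t,X^m_t)\big]dt\\
&+2(X^m_t,B(t,X^m_t)\pi_m\,dW_t)_t .
\end{split}
\end{equation}
The second term in the bracket is at most $\|B(t,X^m_t)\|_t^2$. Let
$\Lambda_t=1+\sup_{s\le t}|X^m_s|^2+\int_0^t\|X^m_s\|_V^p\,ds$. By (H3) and (H5),
\[
\Lambda_t\le C\Big(1+\int_0^th\Lambda_s\,ds+\sup_{s\le t}|\mathcal M_s|\Big),
\qquad [\mathcal M]_t\le C\int_0^th\Lambda_s^2\,ds,
\]
for a local martingale $\mathcal M$. For $q\ge2$, the BDG and H\"older
inequalities give $\E\Lambda_t^q\le C+C\int_0^th\,\E\Lambda_s^q\,ds$, also for
$\Lambda$ stopped at any level. By Gronwall's lemma, every moment of $\Lambda_T$
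is bounded uniformly in $m$.

By (H4) and (H5), along a subsequence we have $X^m\rightharpoonup X$ in
$L^p(\Omega_T;V)$, $A(\cdot,X^m)\rightharpoonup F$ in $L^{p'}(\Omega_T;V^*)$, and
$B(\cdot,X^m)\rightharpoonup\Sigma$ in $L^2(\Omega_T;L_2(U,H))$. Then also
$B(\cdot,X^m)\pi_m\rightharpoonup\Sigma$. The moment bounds pass to $X$ by
convexity and Fatou's lemma. For $e\in H_m$, equation \eqref{galerkin} says
\[
(X^m_t,e)=(\xi,e)+\int_0^t\la A(s,X^m_s),e\ra\,ds
+\int_0^t(B(s,X^m_s)\pi_m\,dW_s,e).
\]
In the limit, $X_t=\xi+\int_0^tF\,ds+\int_0^t\Sigma\,dW$ almost everywhere. By
(F1) we may take $X\in\cX$. The same identity at $t=T$ gives
$X^m_T\rightharpoonup X_T$ in $L^2(\Omega;H)$.

\medskip\noindent
{\bf Step 4: identification of the limit.} Let
$k=h+C(1+\|X\|_V^p)(1+|X|^\gamma)$, with $C$ so large that
$k\ge h+|\rho(X-u)|$ whenever $\|u\|_V\le1$. Put
$\theta_t=\exp(-\int_0^tk\,ds)$, so that $\int_0^T\theta k\,dt\le1$. The
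quadratic form
\[
\cQ(u,y,z)=\E\int_0^T\theta_t\big[2\la y_t,M_tu_t\ra+\|z_t\|_t^2
+(\Phi_tu_t,u_t)-k_t|u_t|_t^2\big]dt
\]
is continuous on the reflexive space
\[
\big(L^p(\Omega_T;V)\cap L^2(\Omega_T,\theta k\,dt\,d\mathbb P;H)\big)
\times L^{p'}(\Omega_T;V^*)\times L^2(\Omega_T;L_2(U,H)).
\]
The triples $\mathbf X^m=(X^m,A(\cdot,X^m),B(\cdot,X^m))$ are bounded in this
space, so they converge weakly to $\mathbf X=(X,F,\Sigma)$. By \eqref{ito},
\eqref{itom} and weak lower semicontinuity,
\[
\cQ(\mathbf X)=\E\big[\theta_T|X_T|_T^2\big]-|\xi|^2
\le\liminf_m\E\big[\theta_T|X^m_T|_T^2\big]-|\xi|^2
\le\liminf_m\cQ(\mathbf X^m).
\]
Let $u$ be progressively measurable with $\|u\|_V\le1$, and let
$0\le\varepsilon\le1$. Put $Y=X-\varepsilon u$ and
$\mathbf Y=(Y,A(\cdot,Y),B(\cdot,Y))$. The function
$\cQ(\cdot-\mathbf Y)-\cQ(\cdot)$ is continuous and affine. Therefore
\[
\cQ(\mathbf X-\mathbf Y)\le\liminf_m\cQ(\mathbf X^m-\mathbf Y)\le0,
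\]
where the last inequality follows from (H2) and the choice of $k$.

Taking $\varepsilon=0$ gives $\Sigma=B(\cdot,X)$. For $\varepsilon>0$, drop the
Hilbert--Schmidt term, divide by $\varepsilon$ and let $\varepsilon\to0$. By
(H1), (H4) and dominated convergence,
\[
\E\int_0^T\theta_t\la F_t-A(t,X_t),M_tu_t\ra\,dt\le0 .
\]
Since $u$ is arbitrary and $M_tV=V$, we conclude that $F=A(\cdot,X)$.
\end{proof}

\end{document}
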